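\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{reformulation}{Reformulation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\Res}{Res}

\title{Object-Image Correspondence for Algebraic Curves\\ with One Quantified Parameter}
\author{Claude}
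\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the question whether a planar algebraic curve is the image of a spatial algebraic curve, under an unknown central or parallel projection, to a real decision problem with a single existentially quantified parameter. The reduction of Burdis, Kogan and Hong leaves five parameters for central and four for parallel projections, under alternating quantifiers. Our criterion holds for irreducible curves of any genus. It rests on the fact that, away from finitely many points of each curve, a camera that matches the jets of order~20 of the two curves projects one curve onto the other. For rational curves of degree at most $n$ we obtain a deterministic algorithm that uses $O(n\log^2n\log\log n)$ arithmetic operations. This is optimal up to logarithmic factors, and the remaining quantifier cannot be replaced by sampling. We also find all non-planar complex curves that have the same image from infinitely many centers. They are the curves of degree at most four, the monomial curves, and one quintic.
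\end{abstract}

\section{Introduction}

To recognize an object in a photograph of unknown origin, one has to decide whether some camera could have produced the given picture. We study this question when the object and the picture are algebraic curves.

A \emph{camera} is a real $3\times4$ matrix $P$ of rank~3. If $P_1,P_2,P_3$ are its rows and $\hat z=(z_1,z_2,z_3,1)^{\mathrm T}$, it defines the rational map
\[
P(z)=\left(\frac{P_1\hat z}{P_3\hat z},\ \frac{P_2\hat z}{P_3\hat z}\right)
\]
from $\R^3$ to $\R^2$. This is a \emph{central projection} if the left $3\times3$ block of $P$ is invertible, and a \emph{parallel projection} if $P_3$ is proportional to $(0,0,0,1)$. A \emph{curve} is an irreducible real algebraic set of dimension one. We say that $P$ \emph{projects} $\Z\subset\R^3$ \emph{onto} $\X\subset\R^2$ if $\X$ is the Zariski closure of $P(\Z)$. As in~\cite{BKH}, the curve $\Z$ is assumed not to be a line.

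\begin{problem}[projection problem]\label{prob}
Given curves $\Z\subset\R^3$ and $\X\subset\R^2$, decide whether some central (or some parallel) projection projects $\Z$ onto $\X$.
\end{problem}

Suppose for the moment that the curves have rational parameterizations $\Gamma(s)$ and $\gamma(t)$. Written out directly, Problem~\ref{prob} for central projections is a sentence in 14 quantified real variables: $s$, $t$ and the entries of $P$. The main result of Burdis, Kogan and Hong~\cite{BKH} lowers this number to~5. Using differential invariants and the signatures of~\cite{Calabi}, they construct rational maps $S_\Z$ and $S_\X$ and arrive at the following problem, where $c$ encodes the center of projection and $\mathcal U\subset\R^3$ is Zariski open.

\begin{reformulation}[signature approach~\cite{BKH}]
Decide whether
\[
\exists\,c\in\mathcal U\quad\forall\,s\text{ for which $S_\Z(c,s)$ is defined}\quad\exists\,t\in\R\qquad S_\Z(c,s)=S_\X(t).
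\]
\end{reformulation}

For parallel projections their method leaves 4 variables. We show that both the center and the universal quantifier can be removed. Write $j\Gamma(s)$ and $j\gamma(t)$ for the lists of derivatives of orders $0,\dots,20$.

\begin{reformulation}[jet approach]\label{ref-jet}
Fix any $s_0\in\R\setminus B$ and decide whether
\[
\exists\,t\in\R\setminus E\qquad\Phi\big(j\Gamma(s_0),\,j\gamma(t)\big).
\]
\end{reformulation}

Here $B$ and $E$ are explicit finite sets, and $\Phi$ is a quantifier-free formula that \emph{does not depend on the curves}. Like the invariants in~\cite{BKH}, it is obtained once and for all. It says that some camera carries the first jet to the second. The point to be proved is that this condition of fixed order is sufficient, whatever the degrees of the curves. Our results are as follows.

\begin{enumerate}\itemsep=1pt
\item Reformulation~\ref{ref-jet} is equivalent to Problem~\ref{prob} (Theorem~\ref{th-main}). This holds for non-rational curves too, with $\Gamma$ and $\gamma$ algebraic functions, and for any semialgebraic class of cameras. Moreover, every camera that carries one jet to the other solves the original problem.
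\item For rational curves of degree at most $n$, the problem can be decided deterministically with $O(n\log^2n\log\log n)$ arithmetic operations (Theorem~\ref{th-alg}). The exponent of $n$ is optimal, and no fixed condition on jets at sample points can replace the last quantifier (Proposition~\ref{prop-opt}).
\item If the number of solutions is finite, then it is $O(e+g)$, where $e$ and $g$ are the degree and the genus of $\X$ (Corollary~\ref{cor-count}). Over $\C$, a non-planar curve has the same image from infinitely many centers exactly when it has degree at most four, or is projectively equivalent to a monomial curve or to the quintic $(s,s^2,s^5-s^4)$ (Theorem~\ref{th-class}).
\end{enumerate}

Since the number of variables is fixed, general quantifier elimination already solves the earlier formulations in polynomial time, with an exponent that grows with the number of variables~\cite{BPR}. Our algorithm brings the exponent down to one in the arithmetic model. Its constant depends on the size of $\Phi$, which we have not computed, so the gain is an asymptotic one.

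As far as we know, the reduction of~\cite{BKH} had not been improved for a completely unknown camera. Kogan and Olver~\cite{KO} relate the differential invariants of a curve to those of its projections. Signatures of algebraic curves are developed further in~\cite{KRV}, and projective equivalence of rational curves, where there is no unknown center, is treated in~\cite{BLV,GCSA}. Alc\'azar and Hermoso~\cite{AH} solve the special case of Problem~\ref{prob} in which the position of the image plane in space is known. They confine the correspondence between $s$ and $t$ to the zero set of one bivariate polynomial, and a polynomial with a similar role appears below. For finite sets of points, the centers that give equivalent images are studied by Ottaviani and Thomas~\cite{OT}.

In Section~\ref{sec-jets} we construct $\Phi$. In Section~\ref{sec-red} we prove the projection criterion. Section~\ref{sec-alg} contains the algorithm and the lower bounds. In Section~\ref{sec-rec} we count the solutions and classify the curves with infinitely many centers. Section~\ref{sec-ext} discusses implicit curves and the limits of the method.

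\section{Cameras and jets}\label{sec-jets}

We fix a semialgebraic set $\cP$ of cameras, defined over $\Q$. It may be the set of central projections, of parallel projections, or of calibrated cameras, for example. All implied constants depend only on $\cP$.

Let $F$ be the irreducible equation of $\X$, and let $\hat F$ be its homogenization. Since $\Z$ is not a line, its image in the projective plane under any camera is infinite. Therefore
\begin{equation}\label{eq-closed}
P\text{ projects $\Z$ onto $\X$}\quad\Longleftrightarrow\quad\hat F(P\hat z)=0\ \text{ for all }z\in\Z .
\end{equation}
This is a closed condition on cameras. By irreducibility, it suffices to check it on an arc of $\Z$.

A \emph{jet} in $\R^k$ is a list $\ba=(\ba_0,\dots,\ba_{20})$ of vectors in $\R^k$. We put $\ba(h)=\sum_i\ba_ih^i/i!$.

\begin{definition}
A camera $P$ \emph{matches} a jet $\ba$ in $\R^3$ with a jet $\bb$ in $\R^2$ if $P_3\hat\ba_0\ne0$, $\bb_1\neq0$, and there is a real polynomial $\varphi(h)=\varphi_1h+\dots+\varphi_{20}h^{20}$ such that
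\[
P(\ba(h))=\bb(\varphi(h))+O(h^{21}).
\]
\end{definition}

\begin{lemma}[the matching formula]\label{lem-phi}
From $\cP$ one can compute integer polynomials $R_1,\dots,R_m$ in $(\ba,\bb)$ and a Boolean combination $\Phi$ of conditions on their signs, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\Phi(\ba,\bb)$ holds if and only if some $P\in\cP$ matches $\ba$ with $\bb$.
\item[$(2)$] Let $(\ba^u,\bb^u)$, $|u|<\delta$, be a continuous semialgebraic path on which every $R_i$ has constant sign. If $P\in\cP$ matches $\ba^0$ with $\bb^0$, then there is a continuous semialgebraic path $P(u)$ in $\cP$ such that $P(0)=P$ and $P(u)$ matches $\ba^u$ with $\bb^u$.
\item[$(3)$] The set of $P\in\cP$ that match a given pair of jets has $O(1)$ connected components.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal M$ of triples $(\ba,\bb,P)$ such that $P\in\cP$ matches $\ba$ with $\bb$ is semialgebraic and defined over $\Q$. Take a cylindrical algebraic decomposition adapted to $\mathcal M$, with the entries of $P$ as the last variables \cite[Chapters 5 and 11]{BPR}. Let the $R_i$ be the polynomials in quantifier-free descriptions of the induced cells in the $(\ba,\bb)$-space. Then pairs with the same sign vector lie in the same cell.

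The projection of $\mathcal M$ is a union of cells, which gives (1). Each cell of $\mathcal M$ is built over a cell $D$ of the $(\ba,\bb)$-space by repeatedly taking a graph or a band. Hence each of its points lies on a continuous semialgebraic section over $D$, and its fibers over $D$ are connected. This gives (2) and~(3).
\end{proof}

\section{Reduction to a one-parameter problem}\label{sec-red}

\subsection{Branches and ordinary points}\label{ssec-br}

We describe $\Z$ by an algebraic function $\Gamma(s)$, in one of two ways. Either $\Gamma$ is a real rational parameterization, or $s$ is a coordinate that is non-constant on $\Z$ and $\Gamma$ is its multivalued inverse on the complexification of $\Z$. We describe $\X$ by $\gamma(t)$ in the same way. If $\gamma$ is a rational parameterization, we require it to be \emph{proper}, that is, birational. So in both cases $t$ is a real rational function on $\X$, and near all but finitely many points of $\X$ it is inverted by a real branch of $\gamma$. The complexified curves are irreducible. Hence an analytic identity that holds on one branch holds on all of them.

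Write $\hat\Gamma=(z_1,z_2,z_3,z_4)^{\mathrm T}$ with $z_4=1$. Let $\cL$ be the real span of the 24 functions
\begin{equation}\label{eq-L}
z_i\,(z_jz_k'-z_kz_j'),\qquad1\le i\le4,\quad1\le j<k\le4 .
\end{equation}
For three distinct indices, the cyclic sum of these expressions is zero. This gives four independent relations, so
\[
\dim\cL\le20 .
\]
The Wronskian of a basis of $\cL$ is a non-zero algebraic function.

Choose a non-zero real polynomial $\alpha(s)$ such that, off its complex zeros, the branches of $\Gamma$ are holomorphic and take distinct values, and this Wronskian vanishes on none of them. We call $s$ \emph{ordinary} if $\alpha(s)\ne0$. Thus
\begin{equation}\label{eq-ord}
\text{an element of $\cL$ with a zero of order at least 20 at an ordinary point is zero.}
\end{equation}
Likewise choose a non-constant real polynomial $\beta(t)$ such that, off its complex zeros, the branches of $\gamma$ are holomorphic, take distinct values and satisfy $\gamma'\ne0$. Consider a real interval free of zeros of $\alpha$ (respectively $\beta$). Since the values of the branches are distinct, a branch that is real at one point of the interval is real on all of it.

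\subsection{Families of matching cameras}

The next lemma is the key step. It says that a genuinely varying family of images of $\Z$ cannot have contact of order 20 with its envelope at ordinary points.

\begin{lemma}\label{lem-env}
Let $s(u)$ and $t(u)$ be analytic semialgebraic functions on an open interval, with $t(u)$ non-constant and $\alpha(s(u))\beta(t(u))\ne0$. Let $\Gamma$ and $\gamma$ be real branches along them. Suppose that $P(u)$ is a continuous semialgebraic path of cameras such that $P(u)$ matches $j\Gamma(s(u))$ with $j\gamma(t(u))$. Then every $P(u)$ projects $\Z$ onto~$\X$.
\end{lemma}

\begin{proof}
The path $P(u)$ is analytic outside a finite set. By~\eqref{eq-closed}, it is enough to treat a point $u_0$ at which it is analytic. Put $q(u,s)=P(u)(\Gamma(s))$ on a small rectangle around $(u_0,s(u_0))$. Let $G=0$ be an analytic equation, with $\nabla G\ne0$, of the arc traced by $\gamma$ near $t(u_0)$.

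By the matching condition, $G\circ q$ is divisible by $(s-s(u))^{21}$. So its partial derivatives $\nabla G\cdot q_s$ and $\nabla G\cdot q_u$ are divisible by $(s-s(u))^{20}$. Since $\nabla G\neq0$, Cramer's rule shows that the same is true of the Jacobian
\[
\det(q_s,q_u)=\frac{\det\big(P\hat\Gamma,\ P\hat\Gamma',\ \dot P\hat\Gamma\big)}{(P_3\hat\Gamma)^3},\qquad\dot P=\frac{dP}{du}.
\]
For each fixed $u$, the numerator $(P\hat\Gamma\times P\hat\Gamma')\cdot\dot P\hat\Gamma$ is a linear combination of the functions~\eqref{eq-L}. By~\eqref{eq-ord} it is zero. Hence the Jacobian vanishes on the whole rectangle.

By Sard's theorem, the semialgebraic image of $q$ has empty interior. So $F_1\circ q=0$ for some non-zero polynomial $F_1$. Since $q$ is analytic, we may take $F_1$ irreducible. It vanishes at the infinitely many points $q(u,s(u))=\gamma(t(u))$ of $\X$, so it is a constant multiple of $F$. Thus $P(u_0)$ maps an arc of $\Z$ into $\X$, and~\eqref{eq-closed} applies.
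\end{proof}

\subsection{The projection criterion}

Put $r_i(s,t)=R_i(j\Gamma(s),j\gamma(t))$, and let $r$ be the product of those $r_i$ that are not identically zero. The product of $r$ over all pairs of complex branches is a non-zero real rational function of $(s,t)$. Multiply its numerator by $\beta(t)$, and let $Q(s,t)$ be the square-free part of the result. Where $\alpha\beta\ne0$, every zero of $r$, on any pair of branches, is a zero of $Q$. We define the finite sets
\begin{equation}\label{eq-BE}
B=\big\{s\in\R\ \big|\ \alpha(s)\Res_t(Q,Q_t)(s)=0\big\},\qquad
E=\big\{t\in\R\ \big|\ Q(\,\cdot\,,t)\equiv0\big\}.
\end{equation}
Note that $E$ contains the real zeros of $\beta$.

\begin{theorem}[one-parameter projection criterion]\label{th-main}
Let $s_0\in\R\setminus B$, and let $\Gamma$ be a real branch at $s_0$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Let $t_0\in\R\setminus E$, and let $\gamma$ be a real branch at $t_0$. Every $P\in\cP$ that matches $j\Gamma(s_0)$ with $j\gamma(t_0)$ projects $\Z$ onto $\X$.
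\item[$(2)$] Some camera in $\cP$ projects $\Z$ onto $\X$ if and only if $\Phi(j\Gamma(s_0),j\gamma(t))$ holds for some $t\in\R\setminus E$ and some real branch $\gamma$ at $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the component of $\R\setminus B$ that contains $s_0$. For $s\in I$, the polynomial $Q(s,\cdot)$ has constant degree and simple complex roots. So its real roots are analytic semialgebraic functions $t_1(s)<\dots<t_k(s)$ on $I$. The constant ones are exactly the elements of $E$. Call a \emph{stratum} either the graph of a non-constant $t_j$, or one of the open bands into which all the graphs cut $I\times\R$. The strata partition $I\times(\R\setminus E)$, and each of them projects onto $I$. A pair of real branches at a point of a stratum extends over the whole stratum.

We claim that, for such a pair, each $r_i$ has constant sign on the stratum. We may assume $r_i\not\equiv0$. On a band, $r_i$ has no zeros. Near a point of a graph, the complex zero set of $Q$ is the smooth curve $t=t_j(s)$, and it contains the zero set of the holomorphic function $r_i$. By the Weierstrass preparation theorem, $r_i$ is locally a unit times a power of $t-t_j(s)$. So its sign is locally constant along the graph, and the claim follows.

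(1) If $(s_0,t_0)$ lies in a band, consider the path $(s_0,t_0+u)$ for small $|u|$. If it lies on the graph of $t_j$, consider the path $(s_0+u,t_j(s_0+u))$. In both cases the path stays in the stratum, and its second coordinate is non-constant. By the claim and Lemma~\ref{lem-phi}(2), $P$ extends to a path of cameras that match the jets along it. By Lemma~\ref{lem-env}, $P$ projects $\Z$ onto $\X$.

(2) Sufficiency follows from (1) and Lemma~\ref{lem-phi}(1). Conversely, let $P\in\cP$ project $\Z$ onto $\X$. The algebraic map $P\circ\Gamma$ is non-constant. Hence, near all but finitely many $s_1\in I$, we can write $P(\Gamma(s))=\gamma(\tau(s))$, where $\gamma$ is a real branch, $\tau$ is analytic and $\tau(s_1)\notin E$. Then $P$ matches $j\Gamma(s_1)$ with $j\gamma(\tau(s_1))$, so $\Phi$ holds at $(s_1,\tau(s_1))$. By the claim, $\Phi$ holds on the whole stratum of this point. That stratum contains a point $(s_0,t)$ with $t\notin E$.
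\end{proof}

\begin{example}
The set $E$ cannot be omitted. Let $\Gamma(s)=(s,s^2,s^3)$ and $\gamma(t)=(t,t^2+t^{21})$. For every $s_0$, the parallel projection $(z_1-s_0,\ z_2-2s_0z_1+s_0^2)$ sends $\Gamma(s_0+h)$ to $(h,h^2)$. So it matches $j\Gamma(s_0)$ with $j\gamma(0)$. But a cubic has no image of degree 21, and therefore $0\in E$.
\end{example}

\section{Algorithm and lower bounds}\label{sec-alg}

\subsection{Rational curves}

The polynomial $Q$ can have on the order of $n^2$ coefficients, so a quasi-linear algorithm must not expand it. We find $E$ by using the fact that each $r_i$ is a sum of $O(1)$ products of a function of $s$ and a function of $t$. We avoid $B$ by taking $s_0$ large. Reaching such a point by repeated squaring is a standard device in algebraic complexity; see~\cite{BCSS}. The constant $c_1$ below is specified in the proof.

\begin{algorithm}\label{alg}\mbox{}

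\noindent{\sf Input:} Parameterizations $\Gamma\in\Q(s)^3$ of $\Z$ and $\gamma\in\Q(t)^2$ of $\X$, with $\gamma$ proper. Each is given by integer numerators and a common integer denominator, all of degree at most $n$.

\noindent{\sf Output:} Whether some camera in $\cP$ projects $\Z$ onto $\X$.

\noindent{\sf Steps:}
\begin{enumerate}\itemsep=0pt
\item {[\sf Substitute the jets.]} Compute $j\Gamma$ and $j\gamma$. Multiply each $r_i$ by a fixed even power of the two denominators, to obtain polynomials
\[
N_i(s,t)=\sum_lA_l(s)\,C_{il}(t),
\]
with one term for each monomial in $\ba$ that occurs in $R_1,\dots,R_m$. Store only the univariate polynomials $A_l$ and $C_{il}$.
\item {[\sf Find the exceptional values of $t$.]} By Gaussian elimination, rewrite the sums so that the $A_l$ are linearly independent. Put
\[
\eta(t)=\beta(t)\prod_i\sum_lC_{il}(t)^2,
\]
omitting the factors that are identically zero. Here $\beta$ is the product of $t$, the denominator of $\gamma$, and the sum of the squares of the numerators of $\gamma'$.
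\item {[\sf Choose a point of $\Z$.]} Let $H$ be $2$ plus the sum of the squares of all input coefficients. Compute $s_0=H^{2^k}$, where $k$ is the least integer with $2^k\ge c_1n^2$.
\item {[\sf Decide a sentence in one variable.]} Return the truth of $\exists\,t\in\R:\ \eta(t)\ne0\wedge\Phi$, where each $R_i$ in $\Phi$ is replaced by $N_i(s_0,t)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th-alg}
For a computable constant $c_1$, Algorithm~\ref{alg} is correct. It uses $O(n\log^2n\log\log n)$ arithmetic operations and comparisons, on rational numbers whose length is polynomial in the length of the input.
\end{theorem}

\begin{proof}
Let $\beta(t)\ne0$. Since the $A_l$ are independent, $r_i(\,\cdot\,,t)\equiv0$ if and only if $C_{il}(t)=0$ for all $l$. Hence $E$ is the set of real zeros of $\eta$. By Theorem~\ref{th-main}, correctness follows once we know that $s_0\notin B$.

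Measure an integer polynomial by the sum of the absolute values of its coefficients. Choose a basis of $\cL$ among the functions~\eqref{eq-L}. For $\alpha$ take the denominator of $\Gamma$ times the Wronskian of this basis with its denominator cleared. Both $\alpha$ and $\beta\prod_{N_i\ne0}N_i$ arise from the input by $O(1)$ ring operations and differentiations. So they have degree $O(n)$ and norm $(nH)^{O(1)}$.

We may take $Q$ to be an integer divisor of the second polynomial. By Gelfond's inequality \cite[Section~1.6]{BG}, the norm of a divisor exceeds that of the polynomial by a factor of at most $2^{O(n)}$. The resultant in~\eqref{eq-BE} is a determinant of size $O(n)$, and so it has norm $H^{O(n^2)}$. By Cauchy's bound on roots, all elements of $B$ are smaller than $H^{c_1n^2}$ for a computable $c_1$. Hence $s_0\notin B$.

Steps 1 and 2 take $O(1)$ multiplications of polynomials of degree $O(n)$ and $O(n)$ further operations. Step~3 and the computation of the $N_i(s_0,t)$ take $O(n)$ operations. The resulting coefficients have $O(n^3\log H)$ bits.

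Step 4 requires the list of sign vectors attained by $O(1)$ univariate polynomials of degree $O(n)$. Let $G$ be the product of the non-zero ones. By Rolle's theorem, each sign vector is attained at $\pm\infty$ or at a real root of $GG'$. The sign vectors at these roots are determined by $O(1)$ Tarski queries. Each query is the Cauchy index of a rational function of degree $O(n)$ \cite[Chapters 2 and 10]{BPR}. The fast subresultant algorithm computes such an index in $O(n\log^2n\log\log n)$ operations on numbers of polynomial length~\cite{LR}.
\end{proof}

\begin{remark}
The resultant in~\eqref{eq-BE} has degree $O(n^2)$, so $|B|=O(n^2)$. If an error probability $\varepsilon$ is acceptable, then Step~3 can be replaced by a random choice of an integer $s_0$ of size $O(n^2/\varepsilon)$.
\end{remark}

\subsection{Optimality}

We removed the variable $s$ by evaluating a fixed condition at a sample point. This cannot be done for both variables, even with more samples and higher derivatives.

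\begin{proposition}\label{prop-opt}
Let $\cP$ be the set of central or the set of parallel projections.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Every deterministic algorithm with the input and output of Algorithm~\ref{alg} reads at least $n-3$ coefficients on some input.
\item[$(2)$] There are no integers $N$, $k$ and semialgebraic set $\Psi$ with the following property: for all proper polynomial parameterizations $\Gamma$, $\gamma$ there is a dense set of $(s_1,\dots,s_k,t_1,\dots,t_k)\in\R^{2k}$ for which the tuple of $N$-jets of $\Gamma$ at the $s_i$ and of $\gamma$ at the $t_i$ lies in $\Psi$ if and only if a camera in $\cP$ projects $\Z$ onto $\X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The twisted cubic projects onto $(t,t^2)$ by cameras of both kinds. The answer changes if $t^i$ is added to the second component, for any one $i$ with $4\le i\le n$.

(2) The boundary of $\Psi$ is nowhere dense. Choose a tuple of jets off this boundary, such that its $k$ points in $\R^3$ have non-zero third coordinates. Fix $2k$ distinct numbers $s_i$, $t_i$. For polynomials $x,y,w$, put $\gamma=(x,y)$. Put $\Gamma=(x,y,w)$ in the parallel case and $\Gamma=(xw,yw,w)$ in the central case. By Hermite interpolation we can make the jets equal to the chosen ones, with $\deg x$ and $\deg y$ distinct primes. Then both parameterizations are proper, neither curve is a line, and $\Z$ projects onto $\X$.

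Now replace $\gamma$ by $(x,y+\varepsilon t^M)$, where $\varepsilon\ne0$ and $M$ is a prime larger than the degrees of the components of $\Gamma$. The new curve has degree $M$, so it is not an image of $\Z$. But for small $\varepsilon$, and for sample points close to the chosen ones, membership in $\Psi$ is the same for both pairs of curves. This is a contradiction.
\end{proof}

\section{The set of solutions}\label{sec-rec}

\subsection{The number of cameras}

We count cameras up to a scalar factor. The following bound does not involve $\Z$.

\begin{corollary}\label{cor-count}
Let $\X$ have degree $e$ and geometric genus $g$. If finitely many cameras in $\cP$ project $\Z$ onto $\X$, then their number is $O(e+g)$.
\end{corollary}

\begin{proof}
Let $t$ be a coordinate on $\X$. As in the proof of Theorem~\ref{th-main}(2), we can choose $s_0\notin B$ and a real branch $\Gamma$ such that each of the cameras matches $j\Gamma(s_0)$ with the jet at a point of $\X$ where $t\notin E$. This point is a zero of the non-zero rational function $r(s_0,\cdot)$ on $\X$. Otherwise $\Phi$ would hold at all nearby points, and Theorem~\ref{th-main}(1) would give infinitely many cameras. By Theorem~\ref{th-main}(1) and Lemma~\ref{lem-phi}(3), each point accounts for $O(1)$ cameras.

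For a rational function $f$ on the normalization of $\X$, counting the poles of $df$ and the zeros of $dt$ gives $\deg(df/dt)\le2\deg f+2e+2g-2$. Hence $r(s_0,\cdot)$ has degree $O(e+g)$, and so it has $O(e+g)$ zeros.
\end{proof}

\subsection{Curves with infinitely many centers}

Two cameras with the same center and the same image $\X$ differ by a projective symmetry of $\X$. So it remains to find out when the set of centers is finite. In this subsection, curves and cameras are complex and projective, and all matrices of rank 3 are allowed. A \emph{monomial curve} is a curve parameterized by $(s^a,s^b,s^c)$ with integers $0<a<b<c$.

\begin{theorem}[classification]\label{th-class}
Let $\Z\subset\PP^3(\C)$ be an irreducible non-planar curve of degree $d$. There is a planar curve onto which $\Z$ projects from infinitely many centers if and only if one of the following holds:
\begin{enumerate}\itemsep=0pt
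\item[$(i)$] $d\le4$;
\item[$(ii)$] $\Z$ is projectively equivalent to a monomial curve;
\item[$(iii)$] $\Z$ is projectively equivalent to the quintic $(s,s^2,s^5-s^4)$.
\end{enumerate}
\end{theorem}

We use the classical fact that such a curve is projected birationally from all but finitely many points of $\PP^3$. For centers off the curve this is a theorem of Segre~\cite{Segre}, and for centers on the curve it is the trisecant lemma; see \cite[Section~2.2]{LS}.

The \emph{orders} of a space of sections at a point are the orders of vanishing $o_0<o_1<\cdots$ of its non-zero elements. The \emph{weight} of the point is $\sum(o_i-i)$, which is its multiplicity as a zero of the Wronskian. On a curve of genus one, a $k$-dimensional space of sections of degree $\delta$ has total weight $k\delta$ \cite[Chapter~I]{ACGH}. The \emph{degrees} of a space of polynomials are the degrees $d_0<d_1<\cdots$ of its non-zero elements. Its Wronskian has degree $\sum(d_i-i)$.

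Let $\Aff$ be the group of maps $s\mapsto as+b$, $a\ne0$. It acts on spaces of polynomials by substitution. The following lemma is an analog, for spaces of polynomials, of the description of orbit closures of binary forms by Aluffi and Faber~\cite{AF}.

\begin{lemma}\label{lem-lim}
Let $W$ be a three-dimensional space of polynomials. Let $\psi_k\in\Aff$ have no convergent subsequence, and suppose that $W\circ\psi_k\to W'$ in the Grassmannian. Then
\begin{equation}\label{eq-mon}
W'=\big\langle(s-q)^{m_0},(s-q)^{m_1},(s-q)^{m_2}\big\rangle
\end{equation}
for some $q\in\C$, where $m_0<m_1<m_2$ are either the degrees of $W$ or its orders at some point of $\C$.
\end{lemma}

\begin{proof}
Let $\psi_k(s)=a_ks+b_k$. We pass to subsequences freely. If $(a_k,b_k)$ is bounded, then $a_k\to0$, and after translating the variable $t$ of $W$ we have $b_k\to0$. In this case let the $m_i$ be the orders of $W$ at $0$. If $(a_k,b_k)\to\infty$, let the $m_i$ be the degrees of $W$. Let $\lambda_k$ be whichever of $a_k$, $b_k$ has the larger modulus. In both cases $W(\lambda_kt)\to\langle t^{m_0},t^{m_1},t^{m_2}\rangle$ and $(a_k,b_k)/\lambda_k\to(a,b)\ne(0,0)$.

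If $a\ne0$, we get~\eqref{eq-mon} with $q=-b/a$. If $a=0$, then $\lambda_k=b_k$ for large $k$. The space $\langle t^{m_0},t^{m_1},t^{m_2}\rangle$ has orders $0,1,2$ at $t=1$. So $W(\lambda_kt)$ has a basis $(t-1)^i+O((t-1)^3)$, $i=0,1,2$, with bounded coefficients. Substituting $t=1+(a_k/b_k)s$ gives $W'=\langle1,s,s^2\rangle$, and $0,1,2$ are the orders of $W$ at a general point.
\end{proof}

We call a space of the form~\eqref{eq-mon} \emph{monomial}. Its Wronskian has at most one distinct root. By the lemma, a limit of affine transforms of $W$ that is not monomial is itself an affine transform of $W$.

\begin{proof}[Proof of Theorem~\ref{th-class}]
($\Leftarrow$) A non-planar cubic is equivalent to a monomial curve. The projection of a quartic from a smooth point of it is a plane cubic with the same normalization, and there are at most two such cubics up to projective equivalence. A monomial curve is preserved by a one-dimensional torus, and all centers in one orbit give equivalent images. The projection of the quintic from any of its finite points is equivalent to the graph of a polynomial of degree four, and hence to $y=x^4$ or to $y=x^4+x^2$.

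($\Rightarrow$) Let $d\ge5$, and let $\X$ be the image of $\Z$ from infinitely many centers. The cameras that project $\Z$ onto $\X$ form a quasi-projective variety. So there are a smooth complete irreducible curve $U$ and cameras $P_u$, defined for general $u\in U$, that map $\Z$ birationally onto $\X$ and have non-constant center $c(u)$. Identify the normalizations of $\Z$ and $\X$ with one curve $C$. Then $P_u$ induces an automorphism $\psi_u$ of $C$, which depends algebraically on $u$.

Let $V$ and $W$ be the spaces of sections on $C$ that define $\Z$ and $\X$. They have dimensions 4 and 3 and no base points. There are two cases.
\begin{itemize}\itemsep=0pt
\item \emph{Outer case:} $c(u)\notin\Z$ for general $u$. Let $W_u\subset V$ be the space of planes through $c(u)$. Here $\X$ has degree $e=d$.
\item \emph{Inner case:} $c(u)$ is the image of $p(u)\in C$, where $p\colon U\to C$ is surjective. Let $W_u$ be the space of sections in $V$ that vanish at $p(u)$, with one zero at $p(u)$ removed. Here $e=d-1$.
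\end{itemize}
In both cases $W_u$ is defined and continuous for all $u\in U$, and it equals $\psi_u^*W$ for general $u$.

\medskip\noindent\emph{Step 1: $C$ is rational.}
Suppose not. If $\psi_u$ were constant, then $W_u$ would be constant in the outer case, and the divisor class of $p(u)$ would be constant in the inner case. Both are impossible. So $C$ has genus one, and after changing the identification, $\psi_u$ is the translation by a non-constant $v=v(u)\in C$. The line bundle of $\psi_u^*W$ then varies, so we are in the inner case. Comparing line bundles gives $p=ev+p_0$ for a fixed $p_0\in C$. By continuity, $W_u$ is the translate of $W$ for all $u$.

If $V$ has orders $0,o_1,o_2,o_3$ at $p$, then $W_u$ has orders $o_1-1,o_2-1,o_3-1$ there, and so the same weight. Hence, for every $v\in C$, the weight of $V$ at $ev+p_0$ equals the weight of $W$ at $(e+1)v+p_0$. Summing over $v$ gives
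\[
e^2\cdot4(e+1)=(e+1)^2\cdot3e .
\]
So $e=3$ and $d=4$, a contradiction. Thus $C=\PP^1$.

\medskip\noindent\emph{Step 2: reduction to $\psi_u\in\Aff$.}
Call a point $s$ \emph{stationary} if $\psi_u(s)$ does not depend on $u$, and call $\psi_u(s)$ its \emph{image}. We need two observations.
\begin{enumerate}\itemsep=0pt
\item[(a)] A non-stationary point $s$ lies over a smooth point of $\Z$, and the orders of $V$ at $s$ begin with $0,1,2$. Otherwise, for general $u$, the point $\psi_u(s)$ would lie over a singular point of $\X$ or have positive weight for $W$. There are only finitely many such points.
\item[(b)] If $t$ is not the image of a stationary point, then the orders of $W$ at $t$ are at most 3. Indeed, $\psi_u^{-1}(t)$ varies, so $V$ has orders $0,1,2,3$ there for general $u$.
\end{enumerate}

Suppose that no point is stationary. By (a), $\Z$ is smooth, so every $W_u$ has degree at least $d-1\ge4$ after its base points are removed. Since $\mathrm{PGL}(2,\C)$ is affine, the non-constant map $\psi_u$ leaves every compact set as $u$ tends to some $u_0\in U$. Write $\psi_u=\psi'_u\circ\kappa_u$ with $\psi'_u\in\Aff$ and $\kappa_u$ unitary, and pass to a sequence along which $\kappa_u$ converges. By Lemma~\ref{lem-lim}, $W_{u_0}$ is monomial in a suitable coordinate. Without its base points it has degree $m_2-m_0$. This number is the largest order of $W$ at some point of $\PP^1$, so it is at most 3 by (b). This is a contradiction.

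We therefore place a stationary point and its image at infinity. Then $\psi_u\in\Aff$, the spaces $V$ and $W$ consist of polynomials, and $W_u=W\circ\psi_u$ for general $u$. In the inner case, for finite $p=p(u)$,
\[
W_u=\{f/(s-p)\mid f\in V,\ f(p)=0\},
\]
and we put $\rho(u)=\psi_u(p(u))$. This is a rational function on $U$.

\medskip\noindent\emph{Step 3: the outer case, and the inner case with constant $\rho$.}
Put $\widetilde W=W$ in the first case and $\widetilde W=(t-\rho)W$ in the second. Then $\widetilde W\circ\psi_u$ is the space of planes through $c(u)$. These spaces are hyperplanes in $V$ and span $V$. Let $\Sigma\subset\Aff$ be the closure of $\{\psi_u\}$, an irreducible curve.

Suppose first that $\Sigma\Sigma^{-1}$ has dimension one. Then its closure $K$ equals $\Sigma\psi^{-1}$ for every $\psi\in\Sigma$. So $KK^{-1}\subset K$, and $K$ is a connected subgroup. The space $V$ is invariant under $\psi^{-1}K\psi$, which is the group of translations or the group of scalings about a point. Translations force $d=3$. Scalings force $V$ to be spanned by powers of $s-q$ for some $q$, which is~$(ii)$.

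Suppose now that $\Sigma\Sigma^{-1}$ is dense in $\Aff$. Then no finite point is stationary, since $\Sigma\Sigma^{-1}$ would fix its image. Two hyperplanes in $V$ meet in dimension at least two. By density, the same is true for any two members of the $\Aff$-orbit of $\widetilde W$. Three-dimensional spaces with this property either all lie in one four-dimensional space, or all contain one two-dimensional space. That space is the sum or the intersection of the orbit, so it is $\Aff$-invariant. In the first case it is $\langle1,s,s^2,s^3\rangle$, and $d=3$. Therefore every $\widetilde W\circ\psi_u$ contains $\langle1,s\rangle$.

It follows that we are in the outer case and that the centers fill a line. So every three-dimensional space $\langle1,s,f\rangle\subset V$ is one of the $W_u$. Let $0,1,k,d$ be the degrees of $V$. The degrees of $W$ are $0,1,d$. By Lemma~\ref{lem-lim} and (b), each space $\langle1,s,f\rangle$ is of one of three kinds:
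\begin{itemize}\itemsep=0pt
\item an affine transform of $W$, which has orders at most 3 at all finite points;
\item a space of polynomials of degree at most 3;
\item a space $\langle1,s,(s-q)^d\rangle$.
\end{itemize}
Taking $\deg f=k$ gives $k\le3$. Next, let $q$ be a root of the Wronskian of $V$. Some $f\in V$ vanishes to order at least 4 at $q$. Then $\langle1,s,f\rangle$ is of the third kind, with the same $q$. By (a), the orders of $V$ at $q$ are $0,1,2,d$, so the root has multiplicity $d-3$. Hence $d-3$ divides the degree $d+k-5$ of the Wronskian. Since $d-3\geq2$, we get $k=2$ and $V=\langle1,s,s^2,(s-q)^d\rangle$. This is again~$(ii)$.

\medskip\noindent\emph{Step 4: the inner case with non-constant $\rho$.}
We first prove:
\begin{enumerate}
\item[(c)] At every stationary point, $d$ is one of the orders of $V$. If $p(u_0)$ is stationary, then $\rho(u_0)$ is not the image of any stationary point.
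\end{enumerate}
Any stationary point can be placed at infinity, so it suffices to consider the point $\infty$. Let $d_0<d_1<d_2<d_3=d$ be the degrees of $V$. Taking $p$ general shows that the degrees of $W$ are $d_1-1,d_2-1,d_3-1$.

Suppose that $d_0\ge1$, and let $p(u)$ be a root of an element of $V$ of degree $d_0$. Then $W_u$ contains a polynomial of degree $d_0-1$, which is not a degree of $W$. By Lemma~\ref{lem-lim}, $W_u$ is monomial, and its exponents are the orders of $W$ at a point. So $1\in W_u$ and $s-p(u)\in V$. Thus $d_0\le1$ in all cases.

Now let $u\to u_0$, where $p(u_0)=\infty$, and substitute $s=p(u)\sigma$. Then $V$ tends to $V^0=\langle\sigma^{d_0},\dots,\sigma^{d_3}\rangle$, and $W_u$ tends to
\[
W^0=\{f/(\sigma-1)\mid f\in V^0,\ f(1)=0\}.
\]
The space $W^0$ is not of the form~\eqref{eq-mon}. If it were, with $q\ne0$, then $V^0$ would contain $(\sigma-1)(\sigma-q)^{d-1}$. But a polynomial with at most four terms has no non-zero root of multiplicity 4 or more, by the Vandermonde determinant. If it were, with $q=0$, then all $m_i$ and $m_i+1$ would be among $d_0,\dots,d_3$. These would be consecutive, giving $d=d_0+3\le4$.

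By Lemma~\ref{lem-lim}, the maps $\sigma\mapsto\psi_u(p(u)\sigma)$ therefore converge along a sequence to some $\chi\in\Aff$, and $W^0=W\circ\chi$. Since $W$ has no base points, $d_0=0$. This says that $d$ is an order of $V$ at infinity. Further, $\rho(u_0)=\chi(1)$ is finite. The image of a finite stationary point $s$ is the value of the above maps at $\sigma=s/p(u)$, so it equals $\chi(0)\ne\chi(1)$. This proves (c).

\medskip
Choose $u_0$ with $\rho(u_0)=\infty$. By (c), the point $p_0=p(u_0)$ is not stationary. So it is finite, and by (a) the space $W_{u_0}$ has degree $d-1$ and no base points on $\PP^1$. Since $\psi_u(p(u))\to\infty$ and $p(u)\to p_0$, the maps $\psi_u$ leave every compact subset of $\Aff$ as $u\to u_0$. By Lemma~\ref{lem-lim},
\[
W_{u_0}=\big\langle1,(s-q)^m,(s-q)^{d-1}\big\rangle,\qquad1\le m\le d-2 .
\]
Also $V=\langle1\rangle+(s-p_0)W_{u_0}$, because $d_0=0$. If $q=p_0$, we are in case $(ii)$. Otherwise we normalize $q=0$ and $p_0=1$, so that
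\[
V=\big\langle1,\ s,\ (s-1)s^m,\ (s-1)s^{d-1}\big\rangle .
\]
The orders of $V$ at $0$ are $0,1,\max(m,2),d-1$. By (c) the point $0$ is not stationary, and so $m\le2$ by~(a).

For finite $p=p(u)$, the space $W_u$ has the basis $1,h_m,h_{d-1}$, where
\[
h_k=\frac{(s-1)s^k-(p-1)p^k}{s-p}=s^k+(p-1)\big(s^{k-1}+ps^{k-2}+\dots+p^{k-1}\big).
\]
Its Wronskian $w_p=h_m'h_{d-1}''-h_m''h_{d-1}'$ has degree $\nu=d+m-4\ge2$ in $s$. From the formula for $h_k$ we read off
\[
w_1(s)=As^\nu\ \text{ with }A\ne0,\qquad w_p(0)=(-1)^{m-1}\,2(p-1)p^{d-4}.
\]
Put $p=1+\varepsilon^\nu$ and $s=\varepsilon\sigma$. Then $\varepsilon^{-\nu}w_p(\varepsilon\sigma)\to A\sigma^\nu\pm2$ as $\varepsilon\to0$. So some limit of affine transforms of $W$ has Wronskian $A\sigma^\nu\pm2$. This limit is not monomial, and hence it is an affine transform of $W$.

For $p=0$ we have $h_k=(s-1)s^{k-1}$, and $w_0$ has a root of multiplicity $d-4$ at $s=0$. Since $0<d-4<\nu$, the corresponding $W_u$ is not monomial either. Therefore $w_0$ is, up to a constant factor, an affine transform of $A\sigma^\nu\pm2$. Its roots are then simple, which forces $d=5$. Moreover, $w_0'$ has only one distinct root. For $m=2$ we would have $w_0=16s^3-18s^2+6s$, whose derivative has two distinct roots. Thus $m=1$ and $V=\langle1,s,s^2,s^5-s^4\rangle$, which is~$(iii)$.
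\end{proof}

The quintic in $(iii)$ is not equivalent to a monomial curve. It has three points of positive weight, namely $0$, $2/5$ and $\infty$, while a monomial curve has at most two. For real curves, Theorem~\ref{th-class} and Corollary~\ref{cor-count} combine as follows.

\begin{corollary}\label{cor-fin}
Suppose that the complex projective closure of $\Z$ is non-planar and is not listed in Theorem~\ref{th-class}, and that $\X$ has finitely many projective symmetries. Then at most $O(e+g)$ cameras project $\Z$ onto $\X$.
\end{corollary}

\begin{example}
For rational $\X$ this bound has the right order. Let $k\ge3$, and let $\X\subset\C=\R^2$ be the hypocycloid $(k-1)\zeta+\zeta^{1-k}$, $|\zeta|=1$. It has degree $e=2k-2$ and $k$ cusps. So its symmetry group is finite, and it contains a dihedral group of order $2k$. Adding the third coordinate $\operatorname{Re}\zeta^k$ gives a non-planar curve $\Z$ of degree $2k\ge6$ with $k$ cusps, which is not listed in Theorem~\ref{th-class}. The number of parallel projections of $\Z$ onto $\X$ is therefore finite and at least $e+2$.
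\end{example}

\section{Implicit curves and remaining questions}\label{sec-ext}

For curves given by equations, the method of~\cite{BKH} needs the implicit equation of the projection of $\Z$ from an undetermined center, with a case distinction over the centers. This is reported in \cite[Section~6.1]{BKH} as a serious computational obstacle. Theorem~\ref{th-main} needs no such equation. The jets are found by implicit differentiation, and $B$ and $E$ are found by elimination with no camera parameters. What remains is to test a sign condition at a single variable point of $\X$. Once such a point is found, a camera is recovered by solving the matching conditions there, which is a problem of fixed size. We do not claim a quasi-linear running time for implicit curves.

Three questions remain open. First, the order 20 is the bound on $\dim\cL$, and we do not know the least order for which Theorem~\ref{th-main} holds. Second, a practical implementation would need a compact form of $\Phi$, which we obtained here by general quantifier elimination. Third, Algorithm~\ref{alg} is quasi-linear in the number of arithmetic operations, but for its bit complexity we have only shown a polynomial bound.

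\end{document}
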